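\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\B}{\mathrm B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[A single critical exponent]{Hilbert matrix norms on weighted Bergman spaces: a single critical exponent for the beta formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Hc$ be the Hilbert matrix operator on the weighted Bergman space $A^p_\alpha$, and put $a=(\alpha+2)/p$. The beta formula $\norm{\Hc}=\pi/\sin(\pi a)$ is true for some parameters and false for others. We determine the shape of its region of validity for $p\ge4$. For each $a$ there is one critical exponent $p_c(a)\le\infty$ such that
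\[
 \norm{\Hc}_{A^p_{ap-2}\to A^p_{ap-2}}=\frac{\pi}{\sin(\pi a)}
 \quad\Longleftrightarrow\quad p\le p_c(a).
\]
Thus the formula never becomes true again after it has failed. We decide when $p_c(a)$ is finite, bound it on both sides, and show that the norm is attained for $p>p_c(a)$. The main step is an entropy inequality between an extremal function and its image.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\mathrm dA$ be normalized area measure on the unit disk $\D$. For $\alpha>-1$, the space $A^p_\alpha$ consists of the analytic functions in $L^p((1-|z|^2)^\alpha\dd A)$. The Hilbert matrix $(1/(n+k+1))$ acts on Taylor coefficients by
\[
 \Hc f(z)=\int_0^1\frac{f(t)}{1-tz}\dd t ,
\]
and it is bounded on $A^p_\alpha$ when $a=(\alpha+2)/p<1$. We fix $a$ and write
\[
 N(p)=\norm{\Hc}_{A^p_{ap-2}\to A^p_{ap-2}},\qquad \beta=\B(a,1-a)=\frac{\pi}{\sin(\pi a)} .
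\]
Karapetrovi\'c \cite{K} proved that $N(p)\ge\beta$ and conjectured the \emph{beta formula} $N(p)=\beta$.

The formula is known for $\alpha=0$ \cite{BK}, for $a\le1/2$ \cite{K,Dai2}, and in several further ranges \cite{LMW2,Dai2,BTW}. For $\alpha\ge0$ the essential norm equals $\beta$ \cite{LMN}. Wulan, Zhou and Zhu \cite{WZZ} proved the formula for $p=2,4,6,8,10$, and disproved it for $a=0.800001$, $p\ge1100000$. The problem of finding its full range was then posed in \cite{LLPWZ}, for a family of operators containing $\Hc$.

Sufficient conditions for validity and explicit counterexamples leave a region between them, and in that region the two behaviours could alternate. We prove that they do not. For a positive kernel on $L^p$ spaces such a statement follows from interpolation, which replaces a test function $f$ by a power of $|f|$. That step is not available in a Bergman space, because $f$ may have zeros. We work instead with an exact extremal function and differentiate its quotient with respect to $p$.

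\subsection{Main results}
From now on $1/2<a<1$, and
\[
 x=1-a,\qquad b=2a-1,\qquad L=\frac1x,\qquad
 c=\frac{2^b}{a\beta}\Big(\frac b2\,\B\big(\tfrac12,x\big)-1\Big).
\]
The expression in parentheses increases with $a$. Let $a_*=0.712\ldots$ be its zero. For $a>a_*$ put
\[
 r_0=\Big(\frac c{2b}\Big)^{L},\qquad p^\sharp=\frac{L(\log L+4)}{0.6\,b\,r_0}.
\]

\begin{theorem}\label{thm:main}
There is $p_c(a)\in(1000,\infty]$ such that, for all real $p\ge4$,
\[
 N(p)=\beta\quad\Longleftrightarrow\quad p\le p_c(a).
\]
The exponent $p_c(a)$ is finite exactly when $a>a_*$, and then
$\frac13(0.96)^Lr_0^{-1}\le p_c(a)\le p^\sharp$.
\end{theorem}

For example, $p_c(4/5)<66000$. The bounds on $p_c(a)$ are the preliminary part of the proof. The equivalence, which leaves no undecided window, comes from the next result. Here $\norm\cdot_p$ is the norm of $A^p_{ap-2}$.

\begin{theorem}\label{thm:step}
Let $p\ge4$ and $N(p)>\beta$. Then the norm $N(p)$ is attained. If $p\le p^\sharp$, every extremal function $f$ satisfies
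\[
 \norm{\Hc f}_{\tilde p}>N(p)\norm f_{\tilde p}
\]
for all $\tilde p>p$ close enough to $p$.
\end{theorem}

Several ingredients have precedents. Integration along circular arcs goes back to Diamantopoulos and Siskakis \cite{DS}. Schur's test combined with a single change of sign is the method of \cite{WZZ}. The function $\Omega$ below governs the norm on the Korenblum space, studied in \cite{LMW1,Dai1}. Differentiating an $L^p$ norm to obtain an entropy is the device of Gross \cite{G}, and testing an Euler equation with a slowly varying multiplier is in the spirit of Agmon's estimates.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} compares $\Hc$ in both directions with a positive operator $T$ in one variable. Section \ref{sec:proofs} proves the two theorems, and Section \ref{sec:scope} states what is left open. The longer elementary estimates are in Appendices \ref{app:num} and \ref{app:four}.

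\section{Preliminaries and the reduction to a positive kernel}\label{sec:prelim}

\subsection{Normalizations}
Put $\gamma=ap$, $p'=p/(p-1)$, and
\[
 u_f=(1-|z|^2)^a|f|,\qquad \mathrm d\tau=\pi(1-|z|^2)^{-2}\dd A,\qquad \norm f_p^p=\int_\D u_f^p\dd\tau .
\]
This normalization does not change $N(p)$. The standard pointwise estimate \cite[Lemma 4.1]{WZZ} gives
\begin{equation}\label{eq:point}
 u_f^p\le\frac\gamma\pi\norm f_p^p .
\end{equation}

For $r,s>0$ let
\[
 \kappa(r,s)=\frac{r^as^x}{\beta(r+s)},\qquad
 \kappa v(r)=\int_0^\infty\kappa(r,s)v(s)\frac{\mathrm ds}s,\qquad
 \kappa^*w(s)=\int_0^\infty\kappa(r,s)w(r)\frac{\mathrm dr}r .
\]
Then $\kappa1=\kappa^*1=1$. For $v$ on $(0,1)$ define
\[
 Tv(r)=(1+r)^{-b}\int_0^1\kappa(r,s)(1+s)^bv(s)\frac{\mathrm ds}s,\qquad \Omega=T1,\qquad V=\log\Omega .
\]
We use the measures $\mathrm dm_1=(1-s)\dd s/s$ on $(0,1)$ and $\mathrm dm_2=(1+r)\dd r/r$ on $(0,\infty)$. In the variables $\rho=r/(1+r)$ and $\sigma=s/(1-s)$,
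\begin{equation}\label{eq:hat}
 \kappa(r,s)\frac{\mathrm ds}s=\Big(\frac{1-s}{1+r}\Big)^x\kappa(\rho,\sigma)\frac{\mathrm d\sigma}\sigma,\qquad
 \mathrm dm_1=(1-s)^2\frac{\mathrm d\sigma}\sigma,\qquad \mathrm dm_2=(1+r)^2\frac{\mathrm d\rho}\rho .
\end{equation}
The \emph{sign-change principle} is the following fact: if $g$ changes sign at most once, from $+$ to $-$, and $\int g\le0$, then $\int g\psi\le0$ for every increasing $\psi\ge0$.

\subsection{Arcs and circles}
For $\omega=e^{i\phi}$, $|\phi|<\pi$, put
\[
 z=\frac{1-\omega r}{1+r},\qquad \zeta=\frac{1-s}{1+\omega s},\qquad
 \mathrm d\mu(\omega)=\frac{\mathrm d\phi}{2|1+\omega|^2}.
\]
Thus $1-z=(1+\omega)\rho$ and $(1-\zeta)/\zeta=(1+\omega)\sigma$. The points $z$ cover $\D$ once, with $\mathrm d\tau=\mathrm d\mu\dd m_2$. The points $\zeta$ cover $\D_0=\{|\zeta-\frac12|<\frac12\}$ once, with $\mathrm d\tau=\mathrm d\mu\dd m_1$.

\begin{lemma}\label{lem:arcs}
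Let $f\in A^p_{ap-2}$, $v(s)=u_f(\zeta)$ and $j=(1-s)^x|1+\omega s|^b$. Then
\[
 u_{\Hc f}(z)\le\beta\,T_\omega v(r),\qquad\text{where}\quad T_\omega v(r)=(1+r)^{-a}\kappa[jv](\rho)\le Tv(r).
\]
For $\omega=1$ we have $(1-z^2)^a\Hc f(z)=\beta\,T[(1-\zeta^2)^af(\zeta)](r)$.
\end{lemma}

\begin{proof}
The arc $s\mapsto\zeta$ joins $1$ to $0$ and is nontangential at $1$. By \eqref{eq:point} we may use it as the path of integration for $\Hc f(z)$. Now insert \eqref{eq:hat} and
\[
 1-|z|^2=\frac{|1+\omega|^2r}{(1+r)^2},\qquad
 1-|\zeta|^2=\frac{|1+\omega|^2s}{|1+\omega s|^2},\qquad
 \frac{\mathrm d\zeta}{1-z\zeta}=-\frac{(1+r)\dd s}{(1+\omega s)(r+s)}. \qedhere
\]
\end{proof}

Let $E=\{\omega:|1+\omega|\ge1\}$, so that $\mu(E)=\sqrt3/2$. The symbol $\int_E$ means integration with respect to $\tau$ over the points $z$, or the points $\zeta$, with $\omega\in E$. If $\omega\notin E$, then $j\le(1-s)^x$, and Jensen's inequality gives
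\begin{equation}\label{eq:far}
 \int(T_\omega v)^p\dd m_2\le\int v^p\dd m_1\qquad(\omega\notin E,\ \gamma\ge2,\ px\ge2).
\end{equation}

\begin{lemma}\label{lem:circles}
For $p\ge2$, $N(p)\le\beta\norm{\one_{(0,1)}T}_{L^p(m_1)\to L^p(m_2)}$.
\end{lemma}

\begin{proof}
Write $\Hc f=\int_0^1w_t\,f(tw_t)\dd t$ with $w_t(z)=1/(1-(1-t)z)$. Fix $0<y<1$ and put $y_t=tw_t(y)$. The self-map $\psi(z)=tw_t(yz)/y_t$ of $\D$ fixes $1$. In the variable $(1+z)/(1-z)$ it is a dilation by $1/\psi'(1)$ followed by a translation to the right. Integral means in the Hardy space of a half-plane decrease, so
\[
 \int_{\partial\D}|F\circ\psi|^p\Big|\frac{1-\psi}{1-z}\Big|^2\le\psi'(1)\int_{\partial\D}|F|^p,\qquad F(z)=f(y_tz).
\]
Here $\psi'(1)=y(1-y_t)/(1-y)$ and $(1-\psi)/(1-z)=\psi'(1)w_t(yz)/w_t(y)$. Since $|w_t(yz)|\le w_t(y)$ and $p\ge2$, Minkowski's inequality gives, for the usual integral means,
\[
 \Big(\frac y{1-y}\Big)^{1/p}M_p(y,\Hc f)\le\int_0^1\frac{M_p(t,f)}{(1-t)^{1/p}}\,\frac{\mathrm dt}{1-yt}.
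\]
Put $t=\frac{1-s}{1+s}$, $y=\frac{1-r}{1+r}$ and $v(s)=(1-t^2)^a(1-t)^{-1/p}M_p(t,f)$. Then $\norm f_p^p=\frac\pi2\int v^p\dd m_1$ and $\norm{\Hc f}_p^p\le\frac\pi2\beta^p\int_0^1(Tv)^p\dd m_2$.
\end{proof}

\subsection{The row sums}
For $a>a_*$ define
\begin{gather*}
 \log\lambda=\min(2x,\ 0.6-x,\ 1.1-3x),\qquad \theta=\frac c{1.92\,b},\qquad k=\Big(\frac{a\lambda}\theta\Big)^L,\\
 K=2\log p^\sharp+\log\log p^\sharp+7,\qquad q=\frac{k+K+8}{1.92\,b}.
\end{gather*}
The next lemma is proved in Appendix \ref{app:num}.

\begin{lemma}\label{lem:num}
Let $a>a_*$. Then
\begin{enumerate}
\item[(i)] $x<0.29$, $c\le b$ and $50^xc\le1.33\,b$;
\item[(ii)] $k\ge1400$, $38K\le k$ and $x\lambda k^a\ge2K+7+\theta(K+8)$;
\item[(iii)] $q\ge1000$, $qx\ge3$, $L\le1.55\log q$ and $r_0\le\min(0.002,\,0.1x)$;
\item[(iv)] $\int_0^\infty(e^{\lambda t^a-t}-1)t^{a-2}\dd t\le-0.1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:V}
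If $a\le a_*$, then $\Omega\le1$. If $a>a_*$ and $r_1=1/50$, then
\begin{gather*}
 V\le cr^a-1.92\,br\quad(r\le r_1),\qquad V\le-0.6\,b\log(1+r)\quad(r\ge r_1),\\
 (1+r)^b\Omega\ge1+cr^a-br\quad(r>0).
\end{gather*}
\end{lemma}

\begin{proof}
Let $g(s)=(1+s)^b\one_{s<1}-1$, so that $(1+r)^b\Omega=1+\kappa g$. Integration by parts and the substitution $t=\frac{1-s}{1+s}$ give
\begin{equation}\label{eq:c}
 \beta c=\int_0^\infty g(s)s^{-a-1}\dd s .
\end{equation}
Using $\frac s{r+s}=1-\frac r{r+s}$ we obtain
\[
 \kappa g(r)=cr^a-br+r^{1+a}J(r),\qquad J(r)=\frac1\beta\int_0^\infty\frac{(bs-g(s))s^{-a-1}}{r+s}\dd s .
\]
Since $0\le bs-g\le bxs^2$ on $(0,1)$, we have $0\le J\le\beta^{-1}(b+\frac ba+\frac1{1+a})$. This proves the lower bound. Also, $(1+r)r^{-a}\kappa g(r)$ decreases, because $(1-s)g(s)\ge0$. Hence $\kappa g\le0$ if $c\le0$.

Let $a>a_*$. Since $x<0.29$, we have $Jr_1^a\le0.06\,b$, which gives the estimate for $r\le r_1$. By Lemma \ref{lem:num}(i), $\kappa g(r_1)\le0.39\,br_1$. The monotonicity just noted then gives $\kappa g(r)\le0.4\,br/(1+r)$ for $r\ge r_1$, and the remaining estimate follows.
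\end{proof}

\subsection{Schur's test with a remainder}
Assume $a>a_*$, and put
\[
 \eps(r)=1-\frac{e^{-2r^a}}{1+r},\qquad W=qV+\eps\,\big(K+50\log(1+r)\big).
\]
We have $\eps\le2r^a+r\le0.145$ for $r\le r_1$, and $\eps\le7.3\log(1+r)$ for $r\ge r_1$.

\begin{proposition}\label{prop:schur}
We have $W\le0.95$, and $W\le-100\log(1+r)$ for $r\ge r_1$. For $n\ge3$ and $v\ge0$,
\begin{equation}\label{eq:schur}
 \int(Tv)^n\,\Omega^{3-n}e^W\dd m_2\le\int v^n\dd m_1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\varpi=((1+s)^b/(1-s))^{1/2}$. H\"older's inequality gives $(Tv)^n\le\Omega^{n-3}(T\varpi)^2\,T(\varpi^{-2}v^n)$. It therefore suffices to prove
\[
 \kappa^*w\le1,\qquad w=(1+r)^{1-b}(T\varpi)^2e^W .
\]
Since $\varpi-1\le\sqrt2\,s(1-s)^{-1/2}$ and $\B(x,\frac12)\le1.181\beta$, we have $T\varpi\le\Omega+2.3r^a$. For $r\le r_1$, Lemma \ref{lem:V} and Lemma \ref{lem:num}(ii), with $\theta k=a\lambda k^a$, give
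\[
 \log w\le(qc+2K+7)r^a-(1.92\,bq-K-8)r\le\lambda(kr)^a-kr .
\]
For $r\ge r_1$ they give
\[
 \log w\le(66+7.3K-0.6\,bq)\log(1+r)\le-100\log(1+r).
\]
Both bounds hold for $W$ as well, and $\lambda t^a-t\le xa^{L-1}\lambda^L<0.95$.

Let $\bar w$ be the majorant of $w$ given by these two bounds. Then $\bar w-1$ changes sign once, from $+$ to $-$. By Lemma \ref{lem:num}(iv),
\[
 \int_0^\infty(\bar w-1)r^{a-2}\dd r\le-0.1\,k^x+50^{1+x}\,\frac{1.02^{-99}}{99}<0 .
\]
The sign-change principle, with $\psi=r/(r+s)$, gives $\kappa^*(\bar w-1)\le0$.
\end{proof}

Appendix \ref{app:four} shows that $\one_{(0,1)}T$ is a contraction from $L^4(m_1)$ to $L^4(m_2)$. It is also a contraction for the exponent $\infty$ if $a\le a_*$, and for the exponent $q+3$ if $a>a_*$, by \eqref{eq:schur}. The Riesz--Thorin theorem and Lemma \ref{lem:circles} yield
\begin{equation}\label{eq:valid}
 N(p)=\beta\qquad\text{if $a\le a_*$ and $p\ge4$, or if $a>a_*$ and $4\le p\le q+3$.}
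\end{equation}

\subsection{The converse inequality}
The next result transfers the Bergman norm to arbitrary nonnegative functions, at the cost of the factor $1-\eps$.

\begin{proposition}\label{prop:converse}
Let $a>a_*$ and $p\ge1000$. For all $v\ge0$,
\begin{equation}\label{eq:converse}
 \int(Tv)^p(1-\eps)\dd m_2\le\Big(\frac{N(p)}\beta\Big)^p\int v^p\dd m_1 .
\end{equation}
\end{proposition}

\begin{proof}
Unmarked integrals in this proof are taken with respect to $\mathrm ds/s$ or $\mathrm dr/r$. Put $\delta=1/(p-1)$, $n=N(p)/\beta\ge1$ and $Y(s)=(1+s)^b$. Let $\psi\ge0$ be bounded and compactly supported in $(0,\infty)$, and set
\[
 G=\kappa^*\psi,\qquad X=\int(Y\psi)^{p'},\qquad m=\int r^a\psi^{p'},\qquad
 I=\int_0^1YG^{p'},\qquad I'=\int_0^1\frac{(YG)^{p'}}{(1-s)^{\delta}}.
\]
Since $(1-\eps)\dd m_2=e^{-2r^a}\dd r/r$, duality reduces \eqref{eq:converse} to
\begin{equation}\label{eq:dual}
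 I'\le n^{p'}X+2\delta m .
\end{equation}
We may assume that $I'\ge X$. Note that $G^{p'}\le\kappa^*\psi^{p'}\le ms^{-a}/\beta$.

\emph{The test function.} Let $\nu$ be the probability measure on $(-\frac\pi2,\frac\pi2)$ proportional to $\cos^{\gamma-2}y\dd y$. If $f=(1-z^2)^{-a}h(\frac{1-z}{1+z})$, then $\norm f_p^p$ is a fixed multiple of $\iint|h(se^{iy})|^p\dd\nu(y)$. The integral in $s$ is convex in $y$, so the double integral is at least $\int|h(s)|^p$.

The function $G$ extends analytically and without zeros to the right half-plane. Take $h=G^\delta$, and put $M(y)=\int|G(se^{iy})|^{p'}$ and $Z=\int M\dd\nu$. Lemma \ref{lem:arcs} and the preceding remark, applied to $\Hc f$, give $I=\int Y\psi\,Th\le nX^{1/p'}Z^{1/p}$. Hence
\[
 n^{p'}X\ge I^{1+\delta}Z^{-\delta}\ge I-\delta(Z-I),
\]
and therefore
\begin{equation}\label{eq:split}
 I'\le n^{p'}X+\delta\int gG^{p'}+\delta\,(Z-M(0)).
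\end{equation}
Here $g=1$ on $(1,\infty)$, while on $(0,1)$
\[
 g=Y^{1+\delta}\ell+\Big(\frac{Y^{1+\delta}-Y}\delta+1-Y\Big),\qquad \ell=\frac{(1-s)^{-\delta}-1}\delta .
\]
The parenthesis lies between $0$ and $\frac12(1+\delta)b^2s^2$. Integration by parts gives $\int_0^1\ell s^{-a}\le\B(x,1-\delta)/a$, and $\int_0^1\ell\le1.65$. Consequently
\begin{equation}\label{eq:edge}
 \int gG^{p'}\le\frac m\beta\int gs^{-a}\le\frac{1.003\,m}\beta\Big(\frac1{ax}+1.65\,b+\frac{b^2}2+\frac1a\Big).
\end{equation}

\emph{The angular term.} For fixed $s$ let $Q_0=\kappa(r,s)\dd r/r$ and $Q=\psi Q_0/G(s)$, and let $\mathcal K$ be the relative entropy of $Q$ with respect to $Q_0$. Jensen's inequality gives $\kappa^*\psi^{p'}\ge G^{p'}(1+\delta\mathcal K)$. Using $I'\ge X$ and \eqref{eq:edge}, we get
\[
 \delta\int G^{p'}\mathcal K\le\int\psi^{p'}-\int G^{p'}\le I'-\int_0^1G^{p'}\le\frac{1.007\,b}{x\beta}\,m .
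\]
The ratio $\kappa(r,se^{iy})/\kappa(r,s)$ has $Q_0$-mean $1$ and ranges over a circular arc of diameter $2\sin(|y|/2)\le\tan|y|$. By Pinsker's inequality, $G(se^{iy})=G(s)(1+D)$ with $|D|^2\le\frac12\mathcal K\tan^2y$. Rotating the line of integration and using Young's inequality,
\[
 \re\int G^{p'}(1+D)=\re\int G(se^{-iy})^\delta G(s)\le M(0)+\frac\delta{p'}(M(y)-M(0)).
\]
As $|1+D|^{p'}\le1+p'\re D+\frac{p'}2|D|^2$, it follows that
\[
 (1-\delta)(M(y)-M(0))\le\frac{p'}4\tan^2y\int G^{p'}\mathcal K .
\]
Finally $\int\tan^2y\dd\nu=1/(\gamma-3)$, so $Z-M(0)\le1.02\,bm/(4ax\beta)$. The sum of this bound and \eqref{eq:edge} is at most
\[
 1.02\,m\Big(\frac{\sin\pi x}{\pi x}\cdot\frac{5+2x}{4a}+1.65\,xb+\frac{xb^2}2\Big)\le1.02\,m\,(1.705+0.245)<2m ,
\]
because the first term increases with $x<0.29$. Now \eqref{eq:split} gives \eqref{eq:dual}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

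By \eqref{eq:valid}, we may assume in this section that $a>a_*$ and $p>q+3$.

\subsection{Extremal functions}

\begin{lemma}\label{lem:exist}
If $N(p)>\beta$, the norm is attained. If $p_n\uparrow p$ and $N(p_n)\to N_\infty>\beta$, then $N(p)\ge N_\infty$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:arcs}, \eqref{eq:far} and \eqref{eq:schur} with $n=p$ give
\begin{equation}\label{eq:compact}
 \norm{\Hc f}_p^p\le\beta^p\norm f_p^p+p\int_Eu_{\Hc f}^p\,V_+ ,
\end{equation}
since $1-\Omega^{q+3-p}\le pV_+$. They also give $N(p)\le\beta\sup\Omega$. The weight $V_+$ vanishes for $r\ge r_1$ and tends to zero as $r\to0$. By \eqref{eq:point}, $\Hc$ preserves locally uniform convergence of bounded sequences. So the last integral in \eqref{eq:compact} tends to zero along bounded sequences that converge locally uniformly to zero.

Let $f_n$ be a normalized maximizing sequence with locally uniform limit $f$. Apply the Brezis--Lieb lemma \cite{BL} to $f_n$ and to $\Hc f_n$, and \eqref{eq:compact} to $f_n-f$. This gives
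\[
 N(p)^p\le\norm{\Hc f}_p^p+\beta^p(1-\norm f_p^p).
\]
Hence $\norm f_p=1$ and $f$ is extremal. Its Euler equation is
\begin{equation}\label{eq:euler}
 N(p)^p\int u_f^p\,\frac Ff\dd\tau=\int u_{\Hc f}^p\,\frac{\Hc F}{\Hc f}\dd\tau,\qquad F\in A^p_{ap-2}.
\end{equation}

For the second assertion, take normalized extremals $f_n$ for $p_n$ with locally uniform limit $f$. Then $f\in A^p_{ap-2}$ by Fatou's lemma, and $f\ne0$ by \eqref{eq:compact}. For a polynomial $F$, H\"older's inequality makes the contribution to \eqref{eq:euler} from a thin annulus at $\partial\D$ small, uniformly in $n$. Thus \eqref{eq:euler} holds for $f$ with $N_\infty$ in place of $N(p)$. By density we may take $F=f$.
\end{proof}

In the next two subsections $N=N(p)>\beta$, and $f$ is an extremal with $\norm f_p=1$. Put
\[
 U=u_f^p,\qquad R=(u_{\Hc f}/N)^p,\qquad \bar U=\sup_\D U,\qquad \mathcal E=\int_E\eps R .
\]
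Both $U$ and $R$ have integral $1$. On each arc we write $v=U^{1/p}$, so that $R\le(\beta/N)^p(T_\omega v)^p$.

\subsection{A pointwise bound}
When $N$ is close to $\beta$, almost all the mass of $U$ may lie near the point $1$, where $\eps$ is small. Nevertheless $\mathcal E$ controls the height of $U$ everywhere.

\begin{proposition}\label{prop:sup}
$\bar U\le80\,p^2\log p\cdot\mathcal E$.
\end{proposition}

\begin{proof}
\emph{Step 1: the multiplier.} Let $0<h\le1$, $\Lambda=2L+12$ and $\varphi(\zeta)=\Lambda-\log(1-(1-h)\zeta)$. On an arc put $S=(1+\omega)\sigma$. Then $\re S\ge0$ and
\[
 \varphi=\Lambda+\ell(\sigma)+\log(1+S),\qquad \ell=\ell_1+i\ell_2=-\log(h+S),\qquad \varphi_1:=\re\varphi\ge\Lambda .
\]
Let $t=S/(h+S)$ and $w=t(1-t)$. The function $\ell_1$ is decreasing and concave in $\log\sigma$. Its distance below the tangent at $\sigma$, at the point $\sigma'=e^u\sigma$, is
\[
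 D(\sigma',\sigma)=\log|1-t+te^u|-u\re t .
\]
We claim that
\begin{equation}\label{eq:D}
 D(\sigma',\sigma)\ge\tfrac12\big(\ell_2(\sigma')-\ell_2(\sigma)\big)^2,\qquad
 D(\sigma',\sigma)\ge|w|^2\big(|u|-\tfrac12\big).
\end{equation}
Since $0\le\re t\le1$, we have $\re(1-t+te^u)\ge e^{u\re t}$. So $D\ge\log\sec\arg(1-t+te^u)$, which gives the first inequality. For the second, the second derivative of $-\ell_1$ in $\log\sigma$ is $\re w\ge2|w|^2$, and $\log|w|$ is $1$-Lipschitz in $\log\sigma$. Integrate twice.

Put $\sigma_\rho=\rho\,e^{-\pi\cot\pi x}$. Then $\kappa[\log\sigma](\rho)=\log\sigma_\rho$ and $\kappa^*[\log\sigma_\rho](\sigma)=\log\sigma$. Define
\[
 \mathcal B(\sigma)=\kappa^*[D(\sigma_\rho,\sigma)]=\ell_1(\sigma)-\kappa^*[\ell_1(\sigma_\rho)],\qquad \Pi=\kappa^*\one_{\rho>1}.
\]
As $\kappa\le1/6$, the mean of $|\log(\sigma_\rho/\sigma)|$ is at least $3/2$. Hence $\mathcal B\ge|w|^2$. The function $\Pi$ is increasing, and
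\begin{equation}\label{eq:Pi}
 \Pi\ge\frac{\sigma^x}{\beta x(1+\sigma)},\qquad \Pi\ge0.43\min(\sigma,1).
\end{equation}

\emph{Step 2: the Euler equation.} Take $F=f\varphi$ in \eqref{eq:euler}. Subtracting an imaginary constant from $\varphi$ does not change $\re(\Hc F/\Hc f)$, and this constant may depend on $z$. So Lemma \ref{lem:arcs} gives
\begin{equation}\label{eq:E1}
 \int_\D U\varphi_1\dd\tau\le\iint R^{1/p'}T_\omega(v\xi)\dd m_2\dd\mu,\qquad \xi(\rho,\sigma)=|\varphi-i\ell_2(\sigma_\rho)| .
\end{equation}
Let $J=1+s$ if $\omega\in E$, and $J=1$ otherwise. Since $px\ge2$, we have $j^p\le(1-s)^2J^{p-1}$. Also $1\le\kappa J(\rho)\le1+\rho^a$. Put $Pg=\kappa(Jg)/\kappa J$ and $\psi=(\kappa J)^{1-p}$. Young's and Jensen's inequalities give
\[
 (Pg)^{p-1}P(g\xi)\le P\big[g^p\big(\tfrac1{p'}P\xi+\tfrac1p\xi\big)\big].
\]
With $g=jv/J$, and using \eqref{eq:hat}, this yields
\begin{equation}\label{eq:E2}
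 \int\psi R^{1/p'}T_\omega(v\xi)\dd m_2\le\int U\,\kappa^*\big[\one_{\rho<1}\big(\tfrac1{p'}P\xi+\tfrac1p\xi\big)\big]\dd m_1 .
\end{equation}

\emph{Step 3: the column sums.} We start from
\begin{equation}\label{eq:xi}
 \xi\le\varphi_1+\Lambda^{-1}\big((\ell_2(\sigma)-\ell_2(\sigma_\rho))^2+\arg^2(1+S)\big).
\end{equation}
By \eqref{eq:D} and $\frac12\arg^2(1+S)\le\log|1+S|$, it follows that
\[
 \xi\le\Lambda+\big(\ell_1(\sigma)+D(\sigma,\sigma_\rho)\big)+2\log(1+2\sigma).
\]
The middle term is decreasing and affine in $\log\sigma$, and $J$ is increasing. So its $P$-mean is at most its $\kappa$-mean, which is $\ell_1(\sigma_\rho)$. Since $J\le2$ and $\kappa[\log(1+2\sigma)]\le(2\rho)^a/a$, we get
\[
 P\xi\le\Lambda+\ell_1(\sigma_\rho)+10\rho^a .
\]
By \eqref{eq:Pi}, $\kappa^*[\rho^a\one_{\rho<1}]\le x\Pi/b\le0.7\,\Pi$. For $\rho>1$,
\[
 -\ell_1(\sigma_\rho)\le\log|1+S|+\log3+\log^+\frac\rho{\max(\sigma,1)},
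\]
and $\kappa^*$ of the last term is at most $2L\Pi$. Therefore
\[
 \kappa^*[\one_{\rho<1}P\xi]\le\varphi_1-\mathcal B-(\Lambda-2L-8.1)\Pi=\varphi_1-\mathcal B-3.9\,\Pi .
\]
Next, $\arg^2(1+S)\le10\Pi$. So \eqref{eq:xi} and \eqref{eq:D} give $\kappa^*[\one_{\rho<1}\xi]\le\varphi_1+\mathcal B$. Insert these two bounds in \eqref{eq:E2}. Since $\psi=1$ for $\omega\notin E$, \eqref{eq:E1} becomes
\begin{equation}\label{eq:E3}
 0.99\int_{\D_0}U(\mathcal B+3\Pi)\dd\tau+\int_{\D\setminus\D_0}U\varphi_1\dd\tau\le\mathcal R:=\int_E(1-\psi)R^{1/p'}T(v\xi).
\end{equation}

\emph{Step 4: point evaluation.} The function $w_0(\zeta)=h(1-\zeta)/(1-(1-h)\zeta)^2$ has no zeros in $\D$, and $|w_0|\le2$. On the arcs $w_0=w+Sw$ and $|Sw|\le\min(\sigma,1)$, so $|w_0|^2\le2(\mathcal B+3\Pi)$. Thus \eqref{eq:E3} gives $\int U|w_0|^2\dd\tau\le2.021\,\mathcal R$. Given $\zeta_0\in\D$, choose $h=\min(1,|1-\zeta_0|)$. Then $|w_0(\zeta_0)|\ge1/4$, and \eqref{eq:point} applied to $fw_0^{2/p}$ gives $U(\zeta_0)\le10.3\,p\,\mathcal R$.

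It remains to bound $\mathcal R$ independently of $h$. For $\omega\in E$ we have $\xi\le\Lambda+1+\log(1/s)$. Moreover $\Omega\le1.01(1+r)^{-1/5}$, by Lemma \ref{lem:V} and $qV\le0.95$, and $T[\log^+(\min(r,1)/s)]\le2L(1+r)^{-b}$. Hence
\[
 \mathcal R\le1.01\int_E\min(1,pr^a)\,(1+r)^{-1/5}R^{1/p'}\bar U^{1/p}\big(4L+13+\log^+\tfrac1r\big).
\]
For $r\ge p^{-6}$ the last factor is at most $14.1\log p$, by Lemma \ref{lem:num}(iii). There we use $\min(1,pr^a)\le0.51\,p\,\eps$ and Young's inequality in the form
\[
 R^{1/p'}\bar U^{1/p}\le1.021(1+r)^{1/5}R+p^{-4}(1+r)^{-2}\bar U .
\]
For $r<p^{-6}$ we use $R\le\Omega^p\bar U\le1.01\bar U$. As $p\ge1000$, integration gives
\[
 10.3\,p\,\mathcal R\le77\,p^2\log p\cdot\mathcal E+0.01\,\bar U .
\]
Taking the supremum over $\zeta_0$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:step}}
Attainment is in Lemma \ref{lem:exist}. Let $p\le p^\sharp$. Put $\eta=\frac13-\frac1p$, so that $3<1/\eta\le3.01$, and for $0<\delta\le\frac12$ define
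\[
 B_\delta(t)=\frac1\eta+\frac{1-(t/\bar U)^\delta}\delta,\qquad \Phi(t)=tB_\delta(t),\qquad B_0(t)=\frac1\eta+\log\frac{\bar U}t .
\]
Since $\int U\dd\tau=\int R\dd\tau$,
\[
 \int\Phi(U)\dd\tau-\int\Phi(R)\dd\tau=\frac{\bar U^{-\delta}}\delta\Big(\int R^{1+\delta}\dd\tau-\int U^{1+\delta}\dd\tau\Big).
\]
It suffices to show that the left side is positive for small $\delta$; then take $\tilde p=(1+\delta)p$.

\emph{The arcs outside $E$.} On $[0,\bar U^{1/p}]$ the function $y\mapsto\Phi(y^p)$ is nonnegative, increasing and convex. Also $\Phi(yt)\le y^{2/3}\Phi(t)$ for $0\le y\le1$ and $t\le\bar U$. For $\omega\notin E$, Jensen's inequality therefore gives
\[
 \Phi(R)\le(1+r)^{-2\gamma/3}\,\kappa\big[(1-s)^{2px/3}\Phi(U)\big].
\]
As $\gamma\ge3$ and $px\ge3$, we get $\int\Phi(R)\dd m_2\le\int\Phi(U)\dd m_1$. The set $\D\setminus\D_0$ contributes a nonnegative amount to $\int\Phi(U)$. So it is enough to prove
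\begin{equation}\label{eq:goal}
 \liminf_{\delta\to0}\Big(\int_E\Phi(U)-\int_E\Phi(R)\Big)>0 .
\end{equation}

\emph{The sign of the mean of $V$.} By \eqref{eq:far}, $\int_EU\le\int_ER$. Thus \eqref{eq:schur} with $n=p$ gives $\int_ER\,e^{W-(p-3)V}\le\int_ER$, and hence $\int_ER\,(W-(p-3)V)\le0$. Since $W\ge qV$ and $p-3>q$, we conclude that $\int_ERV\ge0$. Consequently
\begin{equation}\label{eq:gain}
 \int_ERW\ge\int_E\eps R\,\big(K+50\log(1+r)\big).
\end{equation}

\emph{The entropy inequality.} For $\omega\in E$ and fixed $r$, let $\mathbb Eg=T(vg)/Tv$. The function $\log(-\log y)$ is convex for $y\le1/e$, and $B_\delta(U)\ge1/\eta$. So Jensen's inequality, used twice, gives
\[
 \frac{\big(T[vB_\delta(U)^{1/p}]\big)^p}{(Tv)^p}\ge\exp\mathbb E\log B_\delta(U)\ge-\frac1\eta\log\mathbb E\,e^{-\eta B_\delta(U)}=:B_\delta(R)+Y_\delta .
\]
Apply \eqref{eq:converse} on each arc to the function $vB_\delta(U)^{1/p}$, which need not be the modulus of an analytic function. Since $(Tv)^p\ge(N/\beta)^pR$ and $B_\delta\le B_0$, we obtain
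\begin{equation}\label{eq:lyap}
 \int_E\Phi(U)-\int_E\Phi(R)\ge\int_ER\,\big((1-\eps)Y_\delta-\eps B_0(R)\big).
\end{equation}
Put $W_*=W/(3\eta)$. Minimizing $(1-\eps)y+\eta^{-1}e^{\eta(W_*-y)}$ over real $y$ shows that
\[
 (1-\eps)Y_\delta\ge W_*-\Big(\eps W_*+\frac{\eps^2}\eta\Big)+\frac1\eta\big(1-e^{W/3}e^{-\eta Y_\delta}\big).
\]
The term in large parentheses is at most $1.4\,\eps$. For $r\le r_1$ this follows from $W\le0.95$ and $\eps\le0.145$. For $r\ge r_1$ the term is negative, by Proposition \ref{prop:schur}.

We have $e^{-\eta Y_\delta}\le1+\mathbb E(U/R)^\eta$, and $e^{-\eta Y_\delta}\to\mathbb E(U/R)^\eta$ as $\delta\to0$. Furthermore,
\[
 R\,\mathbb E(U/R)^\eta=R^{1-\eta}\,\frac{T(U^{1/3})}{Tv}\le R^{2/3}\,T(U^{1/3}).
\]
H\"older's inequality and \eqref{eq:schur} with $n=3$ give
\[
 \int_Ee^{W/3}R^{2/3}T(U^{1/3})\le\Big(\int_ER\Big)^{2/3}\Big(\int_EU\Big)^{1/3}\le\int_ER .
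\]
By dominated convergence, \eqref{eq:gain} and $3\eta<1$, the lower limit in \eqref{eq:goal} is therefore at least
\begin{equation}\label{eq:last}
 \int_E\eps R\,\big(K-1.4+50\log(1+r)-B_0(R)\big).
\end{equation}

\emph{Conclusion.} For every real $A$ we have $RB_0(R)\le AR+\bar Ue^{1/\eta-1-A}$. Take $A=K-2.4+50\log(1+r)$. Since
\[
 \int_E\eps\,(1+r)^{-50}\le\frac{\sqrt3}2\Big(2\B(a,49-a)+\frac1{48}\Big)\le0.161,
\]
Proposition \ref{prop:sup} and the definition of $K$ show that \eqref{eq:last} is at least
\[
 \mathcal E-0.161\,e^{2.01}\cdot80\,p^2\log p\cdot e^{2.4-K}\,\mathcal E\ge\big(1-97e^{-4.6}\big)\mathcal E>0 .
\]
This proves \eqref{eq:goal} and the theorem. \qed

\subsection{Proof of Theorem \ref{thm:main}}
The case $a\le a_*$ is contained in \eqref{eq:valid}. Let $a>a_*$.

We first show that $N(p)>\beta$ for $p\ge p^\sharp$; note that $p^\sharp>1000$. For $r_0/4\le r\le r_0/2$,
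\[
 cr^a-2br=2br\big((r_0/r)^x-1\big)\ge bxr_0\log2 .
\]
Lemma \ref{lem:V} and $r_0\le0.1x$ give $V\ge0.6\,bxr_0$ there, so $pV\ge\log L+4$. Take $v^p=\kappa(r_0/2,\cdot)$, for which $\int v^p\dd m_1\le1$. With $\ell(t)=\max(a\log t,-x\log t)$ we have, for the same $r$,
\[
 \log v(s)^p\ge-\log(2\beta)-x\log2-\ell(s/r),\qquad T[\ell(\cdot/r)]\le\frac2{ax\beta}\le2.46 .
\]
Since $\Omega\ge1$, Jensen's inequality gives $(Tv)^p\ge Le^{1.33}/(2\beta)$. As $\beta\le1.155L$ and $2r^a\le0.02$, the left side of \eqref{eq:converse} is at least $e^{1.31}\log2/2.31>1$. Thus $N(p)>\beta$.

Now suppose that $N(p)>\beta$ for some $p<p^\sharp$. Let $p^*\le p^\sharp$ be the supremum of those $\tilde p$ for which $N\ge N(p)$ on $[p,\tilde p]$. Lemma \ref{lem:exist} gives $N(p^*)\ge N(p)$. Theorem \ref{thm:step}, applied at $p^*$, then forces $p^*=p^\sharp$. Hence $N>\beta$ on all of $[p,\infty)$.

Put $p_c(a)=\inf\{p\ge4:N(p)>\beta\}$. We have shown that the formula fails for every $p>p_c(a)$, and \eqref{eq:valid} gives $q+3\le p_c(a)\le p^\sharp$. The function $N$ is lower semicontinuous, being the supremum of the continuous quotients given by polynomials. So $N(p_c(a))=\beta$. Finally, $q\ge1000$ and
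\[
 q\ge\frac{(0.96\,a\lambda)^L}{1.92\,r_0}\ge\frac{0.96^L}{3r_0},
\]
because $(a\lambda)^L\ge0.67$. \qed

\section{Scope of the result}\label{sec:scope}

Together with the known case $a\le1/2$, Theorem \ref{thm:main} shows that in the range $p\ge4$ the beta formula fails exactly above the graph of one function of $a$. In particular it holds for $p=12$, the first even exponent left open in \cite{WZZ}.

Three matters are not settled here. We do not treat $p<4$. We have no closed expression for $p_c(a)$. The proof shows that $N$ is strictly increasing on $[p_c(a),p^\sharp]$, but beyond $p^\sharp$ it shows only that $N>\beta$.

\appendix

\section{Proof of Lemma \ref{lem:num}}\label{app:num}

\subsection{The constant $c$}
In \eqref{eq:c} use $(1+s)^b\le1+bs-bxs^2+\frac13bx(1+2x)s^3$. For $x\le0.3$ this gives
\[
 \frac c{2b}\le\frac{\sin\pi x}{2\pi x}\,D(x),\qquad D(x)=1-\frac x{ab}-\frac{x^2}2 .
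\]
Since $D(0.29)<0$, the assumption $a>a_*$ implies $x<0.29$ and $D(x)>0$. Thus
\[
 \log\frac{2b}c\ge\Theta(x):=\log\frac{2\pi x}{\sin\pi x}-\log D(x).
\]
The Taylor coefficients of $\Theta$ are nonnegative. So $\Theta$ is convex, and $\Theta\ge\log2+x+5.6x^2+10.8x^3$. Hence $c\le b$ and $50^xc/b\le\exp(2.913x-5.6x^2-10.8x^3)<1.33$. This is (i).

\subsection{The parameter $k$}
We have
\begin{equation}\label{eq:k}
 x\log k\ge\Theta(x)+\log(0.96\,a\lambda),\qquad \theta=a\lambda k^{-x},\qquad
 \frac{p^\sharp}k=\frac{L(\log L+4)}{0.6\,b\,(0.96\,a\lambda)^L}.
\end{equation}
For fixed $x$, regard $\theta$ and $K$ as functions of $k$. Then $\theta$ decreases and $\mathrm dK/\mathrm d\log k\le2.1$. So the inequalities in (ii) persist when $k$ increases, and it suffices to check them at a lower bound $k_0$ for $k$.

Let $0.14\le x<0.29$. Then $p^\sharp\le125k$. In each row of the table, the second column lies below a tangent to $\Theta$.
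\[
\begin{array}{c|c|c|c|c|c}
 x&\Theta(x)\ge&\log k_0&K\le&\theta\le&x\lambda k_0^a\ge\\\hline
 {[0.14,0.20]}&1.1920+6.185(x-0.18)&7.25&33.7&0.42&94\\
 {[0.20,0.23]}&1.4213+9.474(x-0.21)&7.25&33.7&0.28&88\\
 {[0.23,0.29]}&1.8004+17.048(x-0.24)&7.35+10(x-0.23)&35.2&0.21&95
\end{array}
\]
With $\Theta$ replaced by the second column, $\Theta+\log(0.96\,a\lambda)-x\log k_0$ is concave. Its values at the endpoints exceed $0.017$ and $0.001$ in the first row, $0.012$ and $0.011$ in the second, and $0.007$ and $0.19$ in the third. Thus $k\ge k_0$. The last three columns refer to $k=k_0$. The last one also needs only the endpoints, by log-concavity. The corresponding values of $2K+7+\theta(K+8)$ are at most $92$, $87$ and $87$, which proves (ii) in this range.

For $x\le0.14$, \eqref{eq:k} gives $\log k\ge\log k_0:=0.652L+2+5x$ and $p^\sharp\le ke^{0.58L}$. At $k=k_0$ we therefore have $k_0>1560$, $K\le4.6L\le k_0/38$, and
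\[
 2K+7+\theta(K+8)\le13.3L\le\frac{e^{0.652L+1.348+5ax}}L=x\lambda k_0^a .
\]
The middle inequality holds at $x=0.14$ and improves as $L$ increases. This completes (ii).

The lower bounds for $k$ and $q\ge k/(1.92\,b)$ give $q\ge1000$ and $L\le1.55\log q$. Also $kx\ge x\lambda k^a\ge88$ and $r_0=(0.96\,a\lambda)^L/k\le e/k$. This proves (iii).

\subsection{The integral}
The integral in (iv) equals $\Sigma-\Gamma(a)/x$, where
\[
 \Sigma=\sum_{n\ge1}t_n,\qquad t_n=\frac{\lambda^n\,\Gamma((n+1)a-1)}{n!}.
\]
From $\Gamma(y+a)\le y^a\Gamma(y)$ we get $t_{n+1}/t_n\le\lambda a^{1+a}x^x$ and $t_2/t_1\le\lambda b^a/2$.

For $x\le0.15$ these ratios are at most $x^x$ and $1/2$. Hence
\[
 x\Sigma\le xe^{2x}\Gamma(b)\Big(1+\frac1{2(1-x^x)}\Big)\le0.8,
\]
since the middle expression increases with $x$. At $x=0.2$, $0.25$ and $0.3$, the bound $\Sigma\le t_1+t_2+t_3/(1-\lambda a^{1+a}x^x)$ gives $5.42$, $4.64$ and $3.95$. The values of $\Gamma(a)/x$ there exceed $5.82$, $4.90$ and $4.32$. So $\Sigma\le0.95\,\Gamma(a)/x$ for $x\le0.15$ and at these three points.

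Between consecutive points of $\{0.15,0.2,0.25,0.3\}$, the function $\log\lambda$ is affine and hence $\log\Sigma$ is convex. The second derivative of $\log(\Gamma(a)/x)$ is less than $48$ there. Therefore $\Sigma\le0.95\,e^{0.015}\,\Gamma(a)/x\le0.965\,\Gamma(a)/x$ throughout, and (iv) follows.

\section{The Schur test at the exponent $4$}\label{app:four}

We show that $\one_{(0,1)}T$ is a contraction from $L^4(m_1)$ to $L^4(m_2)$ for $1/2<a<1$. By H\"older's inequality with $\varpi=(1+s)^{-b}(1-s)^{-1/3}$, it suffices to prove
\begin{equation}\label{eq:four}
 (1+s)^{4b}\kappa^*[w\one_{r<1}]\le1\qquad(0<s<1),
\end{equation}
where, by \eqref{eq:hat},
\[
 w=(1+r)^{1-b}(T\varpi)^3=(1-\rho)^{3-5x}\big(\kappa[(1+\sigma)^{1/3-x}](\rho)\big)^3 .
\]

First we prove $\kappa^*[w\one_{r<1}]\le F:=\kappa^*\one_{r<1}$. This is clear for $x\ge1/3$. For $x<1/3$,
\[
 \kappa[(1+\sigma)^{1/3-x}](\rho)\le1+\frac{1-3x}{3a}\cdot\frac{\B(x,2/3)}\beta\,\rho^a,\qquad \B(x,\tfrac23)\le1.07\beta .
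\]
For $\rho\le1/2$ it follows that $w\le1+A\rho^a-C\rho$, with $A=1.33(1-3x)/a$ and $C=0.58(3-5x)$. The inequality $\int_0^{1/2}(A\rho^a-C\rho)\rho^{a-2}\dd\rho\le0$ is equivalent to
\[
 1.33\cdot2^x(1-3x)\le0.58(3-5x)(1-2x).
\]
It holds because $2^x\le1+0.78x$ and $0.41-3.43x+8.9x^2>0$. Now apply the sign-change principle with $\psi=(1-\rho)^{-a}r/(r+s)$.

The derivative of $(1+s)^{4b}F(s)$ has the sign of $4b\beta s^aF(s)-1$, which is increasing. So the maximum on $[0,1]$ is attained at an endpoint. We have $F(0)=1$, while
\[
 2^{4b}F(1)\le2^{4b}\,\frac{\sin\pi x}\pi\Big(\frac1a-0.3\Big).
\]
The right side is log-concave for $0<x<1/2$. At $x=0.22$ its value is less than $0.942$ and its logarithmic derivative lies in $(-0.08,0)$. It is therefore less than $1$ throughout, and \eqref{eq:four} follows.

\end{document}
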